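\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tm}{\tilde m}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}

\title{The homotopy class of SLE$_{8/3}$ around two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The two-point Schramm formula, predicted by Simmons and Cardy and proved by Beliaev and Johansson Viklund, gives the law of the sides on which chordal SLE$_{8/3}$ leaves two points. A path that separates the points can also twist around them any number of times. We compute the probability of each twist, and hence the whole law of the homotopy class of the path in the twice punctured half-plane. The answer is a single integral of an explicit infinite product against a series solution of the non-stationary Lam\'e equation. A formula of the same kind holds for every $\kappa\le4$ if the path is weighted by a certain power of two conformal radii; this power is zero for $\kappa=8/3$. We deduce the tail of the twist, its asymptotic law as the points merge, and its law for SLE$_{8/3}$ bubbles.
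\end{abstract}

\maketitle

\section{Introduction and Results}

The Schramm--Loewner evolution SLE$_\kappa$ describes the scaling limits of interfaces in critical planar lattice models. The value $\kappa=8/3$ corresponds to the Brownian frontier and, conjecturally, to the self-avoiding walk. A basic question about such a curve is how it lies relative to finitely many marked points.

With one marked point there are two possibilities, left and right, and their probabilities were found by Schramm \cite{Sch}. For two points and $\kappa=8/3$, Simmons and Cardy \cite{SC} predicted the joint law of the two sides, and Beliaev and Johansson Viklund \cite{BJV} proved their formula. Later work has treated the Brownian loop measure \cite{HWZ}, two commuting curves \cite{LV} and, by methods of conformal field theory, more points \cite{Al}.

These passage probabilities record sides only, and for two points the sides no longer determine the topology. The curves that separate $z$ from $w$ fall into infinitely many homotopy classes in $\HH\setminus\{z,w\}$, indexed by a number $N\in\Z$ of half twists. Our main result, Theorem~\ref{main}, is an exact formula for $\PP\{N=k\}$ for SLE$_{8/3}$, valid for all $k$ and all positions of the points. The formula of \cite{BJV} gives two sums of these probabilities, over even and over odd $k$. Theorem~\ref{general} is an extension to all $\kappa\le4$, in which the path is weighted by a power of its conformal radii.

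The closest earlier results on homotopy classes that we know concern other values of $\kappa$. For $\kappa=4$, Dub\'edat \cite{Du} expressed holonomy observables in punctured domains through isomonodromic deformations, and Basok and Chelkak \cite{BC} extracted from them the probabilities of laminations of loops. For $\kappa=2$, Hagendorf and Le Doussal \cite{HL} studied the winding across an annulus. Our formula resembles the conformal block integrals recently derived for two-point functions of conformal loop ensembles in \cite{JSW,CJSW}, and uses the same shifted contour, which goes back to \cite{RiSa}. We do not use those results.

The proof has three steps. First, the martingale equation in three variables reduces to the non-stationary Lam\'e equation, a heat equation with a periodic potential. This equation is familiar from Liouville theory \cite{FLNO} and from annulus SLE, where Zhan \cite{Zh} constructed solutions in modular variables, as we do here. Second, we single out the solution that gives $\PP\{N=k\}$. Third, we find its expansion in Floquet solutions. For this we vary the strength of the potential. A kernel identity of Langmann and Takemura \cite{LT} and Atai \cite{At} yields a functional equation for the coefficient in the expansion, and Ginibre's method \cite{Gi,FP} yields monotonicity. As in the Bohr--Mollerup theorem, the two properties together determine the coefficient. The last section contains the applications.

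We take for granted the basic theory of SLE \cite{RS} and of Jacobi's elliptic and theta functions \cite{WW}.

\section{Two-Point Function with Twist}

Let $0<\kappa\le4$ and let $\gamma$ be chordal SLE$_\kappa$ in $\HH$ from $0$ to $\infty$, with Loewner chain
\[
\partial_\tau g_\tau(z)=\frac2{g_\tau(z)-W_\tau},\qquad g_0(z)=z,\qquad W_\tau=\sqrt\kappa\,B_\tau .
\]
The path is simple and transient, and almost surely avoids any given point of $\HH$. For distinct $z,w\in\HH$ at hyperbolic distance $D$, define $\sigma,a,b,\ell$ by
\[
\sigma=\frac{|z-w|^2}{|z-\overline w|^2}=\tanh^2\frac D2,\qquad \sinh a=\frac{\Re z}{\Im z},\qquad \sinh b=\frac{\Re w}{\Im w},\qquad \ell=a-b .
\]
Put $S=\sech a\sech b=\sin(\arg z)\sin(\arg w)$. By \cite{Sch}, SLE$_{8/3}$ passes to the left of $z$ with probability $(1+\tanh a)/2$. By \cite[Theorem~2.1]{BJV}, it passes to the left of both points with probability
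\begin{equation}\label{BJV}
\tfrac14\big((1+\tanh a)(1+\tanh b)+S\,G(\sigma)\big),\qquad G(\sigma)=1-\sigma\,{}_2F_1(1,4/3;5/3;1-\sigma).
\end{equation}

Direct computation gives
\begin{equation}\label{geom}
\frac{|z-w|^2}{2\Im z\Im w}=\cosh D-1,\qquad \frac{(|z|-|w|)^2}{2\Im z\Im w}=\cosh D-\cosh\ell .
\end{equation}
Hence there is an angle $\varphi$ such that
\[
\cos\varphi=\frac{\sinh(\ell/2)}{\sinh(D/2)},\qquad \sin\varphi=\frac{|z|-|w|}{|z-w|},
\]
and $(a+b,|zw|,D,e^{i\varphi})$ identifies the space of pairs with $\R\times(0,\infty)^2\times S^1$. We fix a real value of $\varphi$, that is, a point of the universal cover, and follow it continuously when the points move.

For $k\in\Z$, the pairs that are separated by the imaginary axis and satisfy $|\varphi-\pi k|<\pi/2$ form a connected subset of the cover. Move from this subset to $(z,w,\varphi)$, letting the points push the axis. This gives a well-defined homotopy class of curves from $0$ to $\infty$ in $\HH\setminus\{z,w\}$. We write $N=k$ if $\gamma$ belongs to it. Consecutive classes differ by a half twist of the two points; the classes are distinct, and every simple curve separating $z$ from $w$ lies in one of them (see \cite{FM} for these standard facts). Even values of $N$ correspond to $z$ lying to the right of $\gamma$. The simple curves that do not separate the points form just two classes.

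With $\mathbf K(\sigma)=\int_0^{\pi/2}(1-\sigma\sin^2\alpha)^{-1/2}d\alpha$, introduce the elliptic coordinates
\[
t=\pi\frac{\mathbf K(1-\sigma)}{\mathbf K(\sigma)},\qquad q=e^{-t},\qquad x=\frac\pi{2\mathbf K(\sigma)}\int_0^\varphi\frac{d\alpha}{\sqrt{1-\sigma\sin^2\alpha}} .
\]
Theta functions have nome $q$, so that $\theta_4(x)=\sum_n(-1)^nq^{n^2}e^{2inx}$ and $4\partial_t\theta_j=\theta_j''$.

Let $\beta=4/\kappa$. For non-real $s$, set $\Gamma_s(u)=\Gamma(u+s)\Gamma(u-s)/\Gamma(u)^2$ and
\begin{equation}\label{C}
C(s)=\prod_{j\ge0}\frac{\Gamma_s(1+\beta+2\beta j)}{\Gamma_s(2\beta+2\beta j)} .
\end{equation}
The product converges locally uniformly, since $\log\Gamma_s(u)=s^2/u+O(u^{-2})$ as $u\to+\infty$. Let $H_s(x,t)=\sum_{j\ge0}\sum_{|n|\le j}h_{j,n}q^je^{2inx}$, where $h_{0,0}=1$, $h_{j,n}=0$ for $|n|>j$, and
\begin{equation}\label{rec}
\big(n(n+s)-\beta j\big)h_{j,n}=\beta(\beta-1)\sum_{l\ge1}\ \sum_{r=1,3,5,\dots}l\,\big(h_{j-lr,n-l}+h_{j-lr,n+l}\big).
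\end{equation}
Finally, put
\begin{equation}\label{I}
I_\beta(x,t)=\int_{\R+i}C(s)\,e^{isx-s^2t/4\beta}H_s(x,t)\,ds .
\end{equation}
We will see that the series and the integral converge absolutely for all $x\in\R$ and $t>0$.

\begin{Theorem}\label{main}
Let $\gamma$ be chordal SLE$_{8/3}$ and let $c_0=\Gamma(2/3)\Gamma(5/3)/(2\Gamma(4/3))$. For all distinct $z,w\in\HH$ and all $k\in\Z$,
\begin{equation}\label{mainformula}
\PP\{N=k\}=\frac{c_0}2\,\sin(\arg z)\sin(\arg w)\,\frac{\sigma^{1/3}}{(1-\sigma)^{2/3}}\;\frac{I_{3/2}(x-\pi k,t)}{\theta_4(x)^{3/2}} .
\end{equation}
In this case the product \eqref{C} is
\begin{equation}\label{C83}
C(s)=\prod_{n\ge3}\left(\frac{1-s^2/n^2}{1-s^2/(n-\frac12)^2}\right)^{\lfloor n/3\rfloor}.
\end{equation}
\end{Theorem}

The two non-separating classes are covered by \eqref{BJV} and its mirror image, so the law of the homotopy class is completely determined.

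For general $\kappa$, let $\rho(z)$ be the conformal radius at $z$ of $\HH\setminus\gamma$ divided by that of $\HH$, and put
\[
\nu=\beta-\frac12,\qquad \delta=\frac{\kappa\nu(1-\nu)}8=\frac{(8-\kappa)(3\kappa-8)}{32\kappa}.
\]

\begin{Theorem}\label{general}
For each $\kappa\in(0,4]$ there is a constant $c_\kappa>0$ such that, for all distinct $z,w\in\HH$ and all $k\in\Z$,
\[
\E\big[(\rho(z)\rho(w))^{-\delta};\,N=k\big]=c_\kappa\,S^\nu\left(\frac\sigma{(1-\sigma)^2}\right)^{\nu^2/2\beta}\frac{I_\beta(x-\pi k,t)}{\theta_4(x)^\beta}.
\]
\end{Theorem}

\begin{remark}
For $\kappa=4$ we have $C=H_s=1$, and the weighted law of $N$ is a discrete Gaussian.
\end{remark}

\begin{remark}
The reduction below requires this particular $\delta$. We therefore do not obtain the unweighted law of $N$ for $\kappa\ne8/3$. Nor do we treat three or more points. We evaluate $c_\kappa$ only for $\kappa=8/3$, and this is the only place in the proof where \eqref{BJV} is used.
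\end{remark}

\subsection{Reduction to the Lam\'e equation}
For $m\ge0$ consider the equation
\begin{equation}\label{lame}
\psi_t=L_m\psi:=\frac1{4\beta}\big(\psi_{xx}+m(m+1)V\psi\big),\qquad V=(\log\theta_4)'',
\end{equation}
on $\R\times(0,\infty)$. The product formula for $\theta_4$, before and after Jacobi's imaginary transformation, gives
\begin{equation}\label{V}
V=8\sum_{l\ge1}\frac{lq^l}{1-q^{2l}}\cos2lx=-\frac2t+\frac{\pi^2}{t^2}\sum_{n\in\Z}\sech^2\frac{\pi(x-\pi n)}t .
\end{equation}
Write $z_\tau=g_\tau(z)-W_\tau$ and $\rho_\tau(z)=\Im z_\tau/(|g_\tau'(z)|\Im z)$, and likewise for $w$. Then $\rho_\tau$ decreases from $1$ to $\rho$. A subscript $\tau$ on any other quantity means that it is evaluated at $(z_\tau,w_\tau)$.

\begin{proposition}\label{mart}
Let $\psi$ solve \eqref{lame} with $m=\beta-1$, and set
\[
J=S^\nu(\sinh D)^{\nu^2/\beta}\,\theta_4(x)^{-\beta}\,\psi(x,t).
\]
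Then $(\rho_\tau(z)\rho_\tau(w))^{-\delta}J_\tau$ is a local martingale.
\end{proposition}

\begin{proof}
We omit the subscript $\tau$ and put $d\omega=\Im z\Im w\,|zw|^{-2}d\tau$. By the Loewner equation and It\^o's formula,
\[
da=-\frac{dW}{|z|}+\frac{\kappa\nu\tanh a}{|z|^2}d\tau,\qquad d\log\rho(z)=-\frac{4\sech^2a}{|z|^2}d\tau,\qquad dD=4\sinh D\,d\omega .
\]
For $Y_z=\rho(z)^{-\delta}\sech^\nu a$, the choice of $\delta$ cancels the drift terms containing $\sech^2a$, and leaves
\[
\frac{dY_z}{Y_z}=\frac{\nu\tanh a}{|z|}dW-\frac{\kappa\nu^2}{2|z|^2}d\tau .
\]
Let $Y=Y_zY_w$. Using \eqref{geom}, we find that $dY/Y$ has drift $-\kappa\nu^2\cosh D\,d\omega$, that $d\langle\ell\rangle=2\kappa(\cosh D-\cosh\ell)\,d\omega$, and that $d\ell+d\langle\ell,Y\rangle/Y$ has drift
\[
\kappa\nu\,\frac{\tanh a-\tanh b}{|zw|}\,d\tau=\kappa\nu\sinh\ell\,d\omega .
\]
Therefore the drift of $Y(\sinh D)^{\nu^2/\beta}h(\ell,D)$ vanishes if
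\begin{equation}\label{reduced}
(\cosh D-\cosh\ell)\,h_{\ell\ell}+\nu\sinh\ell\;h_\ell+\beta\sinh D\;h_D=0 .
\end{equation}
We check this for $h=\theta_4^{-\beta}\psi$ on the set $x\notin\pi\Z$, where $(\ell,D)$ can replace $(x,t)$ as local coordinates. That suffices, because $J$ is smooth and so the drift is a continuous function of the configuration.

Let $u=2\mathbf K(\sigma)x/\pi$, so that $\varphi=\operatorname{am}u$. Then $\sinh(\ell/2)=\sqrt{\sigma/(1-\sigma)}\operatorname{cn}u$ and $\cosh(\ell/2)=\operatorname{dn}u/\sqrt{1-\sigma}$. Thus $\ell_u=-2\sqrt\sigma\operatorname{sn}u$, and for some $c=c(t)>0$,
\begin{equation}\label{pend}
2(\cosh D-\cosh\ell)=c\,\ell_x^2,\qquad \sinh\ell=-c\,\ell_{xx}.
\end{equation}
Let $A_\pm=\sum_n(\pm1)^nq^{n^2/2}e^{inx}$. Multiplying the series gives $A_+^2=\theta_3(0)\theta_3(x)+\theta_2(0)\theta_2(x)$ and $A_+A_-=\theta_4(0)\theta_4(x)$. The theta expressions for $\operatorname{cn}$ and $\operatorname{dn}$ then show that
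\begin{equation}\label{A}
e^{\ell/2}=A_+/A_- .
\end{equation}
Since $2\partial_tA_\pm=A_\pm''$, it follows that $2\ell_t=\ell_{xx}+(\theta_4'/\theta_4)\ell_x$. At $x=0$ we have $\ell=D$ and $\ell_x=0$, so $\sinh D=-2c\,dD/dt$. By \eqref{pend}, the left side of \eqref{reduced} equals
\[
\frac c2\Big(h_{xx}-\frac{\ell_{xx}}{\ell_x}h_x\Big)-\nu c\,\frac{\ell_{xx}}{\ell_x}h_x-2\beta c\Big(h_t-\frac{\ell_t}{\ell_x}h_x\Big)
=\frac c2\Big(h_{xx}+2\beta\frac{\theta_4'}{\theta_4}h_x-4\beta h_t\Big).
\]
For $h=\theta_4^{-\beta}\psi$ this is $2\beta c\,\theta_4^{-\beta}(L_{\beta-1}\psi-\psi_t)=0$.
\end{proof}

\subsection{The relevant solution}
By \eqref{V}, for small $t$ the potential consists of narrow wells at the points of $\pi\Z$. We want the solution that starts in the ground state of the well at $0$. Put
\[
u_m(x)=e^{-\beta x^2/t}\sech^m\frac{\pi x}t,\qquad \psi_m^0=t^{-\frac12-\frac{m(m+1)}{2\beta}}\,e^{-\frac{m^2\pi^2}{4\beta t}}\,u_m ,
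\]
and, for $\mu\in\R$,
\[
\Psi_{m,\mu}(x,t)=\sum_{n\in\Z}e^{\mu n}\psi_m^0(x-\pi n,t),\qquad \Psi_m=\Psi_{m,0}.
\]
For $0<r<t$, let $P_{r,t}$ be the evolution operator of \eqref{lame} on functions of at most exponential growth. It is given by the Feynman--Kac formula and preserves positivity.

\begin{lemma}\label{ground}
As $r\downarrow0$, the functions $P_{r,t}\psi_m^0(\cdot,r)$ increase to an even solution $\psi_m\ge\psi_m^0$ of \eqref{lame}. It decays faster than any exponential in $x$, locally uniformly in $t$, and
\begin{equation}\label{approx}
\psi_m=\psi_m^0+O(t)\Psi_m,\qquad t\le1 .
\end{equation}
Suppose that $f$ is a solution, bounded on compact time intervals, and that $f=\lambda(t)(\psi_m^0+o(1)\Psi_m)$ uniformly in $x$ as $t\to0$, for some $\lambda(t)>0$. Then $f$ is a positive constant multiple of $\psi_m$.
\end{lemma}

\begin{proof}
Since $(\sech^m)''+m(m+1)\sech^{m+2}=m^2\sech^m$, the second formula in \eqref{V} gives
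\[
(\partial_t-L_m)\psi_m^0=-R,\qquad R=\frac{m(m+1)\pi^2}{4\beta t^2}\,\psi_m^0\sum_{n\ne0}\sech^2\frac{\pi(x-\pi n)}t\ge0 .
\]
Let $t\le1$. For $|x|\le3\pi/4$ the sum is $O(e^{-\pi^2/2t})$. For other $x$ it is bounded, and the integer $n$ nearest to $x/\pi$ satisfies $n\neq0$ and $x^2-(x-\pi n)^2\ge\pi^2n^2/2$. Hence $\psi_m^0(x,t)\le e^{-\pi^2n^2/2t}\psi_m^0(x-\pi n,t)$. In both cases
\[
R\le\mathrm{const}\cdot\sum_ne^{-n^2}\psi_m^0(x-\pi n,t).
\]
So there is $K_\mu<\infty$ with $R\le K_\mu\Psi_{m,\mu}$ and $(\partial_t-L_m)\Psi_{m,\mu}\ge-K_\mu\Psi_{m,\mu}$. The maximum principle yields
\begin{equation}\label{stable}
P_{r,t}\Psi_{m,\mu}(\cdot,r)\le e^{K_\mu}\Psi_{m,\mu}(\cdot,t),\qquad 0<r<t\le1 .
\end{equation}
By Duhamel's formula,
\[
P_{r,t}\psi_m^0(\cdot,r)=\psi_m^0(\cdot,t)+\int_r^tP_{r',t}R(\cdot,r')\,dr' .
\]
The integral increases as $r\downarrow0$, and for $t\le1$ it is at most $K_\mu e^{K_\mu}t\,\Psi_{m,\mu}$. By monotone convergence the limit satisfies $\psi_m(\cdot,t)=P_{r,t}\psi_m(\cdot,r)$, so it is a solution. Taking $\mu=0$ gives \eqref{approx}. The decay follows because $\Psi_{m,\mu}=O(e^{\mu x/\pi})$ locally uniformly in $t$, and $\mu$ is arbitrary.

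For the last claim, fix $t\le 1$. By \eqref{stable}, $f(\cdot,t)/\lambda(r)=P_{r,t}f(\cdot,r)/\lambda(r)\to\psi_m(\cdot,t)$ as $r\to0$.
\end{proof}

\begin{proposition}\label{ident}
Define $J$ as in Proposition~\ref{mart}, with $\psi=\psi_{\beta-1}(x-\pi k,t)$. Then $J$ equals $\E[(\rho(z)\rho(w))^{-\delta};N=k]$ times a positive constant depending only on $\kappa$.
\end{proposition}

\begin{proof}
Write $\psi^0=\psi^0_{\beta-1}$. Poisson summation and \eqref{A} show that, as $t\to0$, uniformly for $|x|\le\pi/2$,
\begin{equation}\label{asy}
e^\ell\sim\frac{e^{\pi^2/t}}{4\cosh^2(\pi x/t)},\qquad \theta_4(x)\sim2\sqrt{\frac\pi t}\,e^{-(\pi^2/4+x^2)/t}\cosh\frac{\pi x}t .
\end{equation}
In particular $\sinh D\sim e^{\pi^2/t}/8$. Multiplying out, we obtain $(\sinh D)^{\nu^2/\beta}\theta_4^{-\beta}\psi^0\sim c_1e^{\nu\ell}$ on this interval, where $c_1=c_1(\kappa)>0$. There we also have $\Psi_{\beta-1}=O(\psi^0)$. The functions $|\ell|$, $\theta_4$ and $\Psi_{\beta-1}$ are $\pi$-periodic. So if $n$ is the integer nearest to $x/\pi$, then \eqref{approx} gives, uniformly as $t\to0$,
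\begin{equation}\label{J}
J=(c_1+o(1))\,T^\nu\left(\frac{\psi^0(x-\pi k,t)}{\psi^0(x-\pi n,t)}+O(t)\right),
\end{equation}
where
\[
T=Se^{|\ell|}=\max_\pm\,(1\pm\tanh a)(1\mp\tanh b)\le4 .
\]
The ratio in \eqref{J} is $1$ if $n=k$. Otherwise it is at most $\exp(-\beta(\pi^2-2\pi|x-\pi n|)/t)$, which is $O(e^{-\beta|\ell|})$ by \eqref{asy}. Since $D_\tau$ increases, $t_\tau$ decreases, and we conclude that $J_\tau\le\mathrm{const}\cdot T_\tau^\nu$ for all $\tau$, with a deterministic constant.

Now let $\tau\to\infty$. If $\zeta$ lies to the right of $\gamma$, then $\pi^{-1}\arg(g_\tau(\zeta)-W_\tau)$ is at most the probability that Brownian motion from $\zeta$ hits $\gamma[\tau,\infty)$ before $\R$. By transience this tends to $0$, uniformly for bounded $\zeta$ (compare \cite[Lemma~3]{Sch}). On the left of $\gamma$ the argument tends to $\pi$ in the same way. Thus if $\gamma$ does not separate the points, then $T_\tau\to0$ and $J_\tau\to0$.

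If $\gamma$ separates them, then $T_\tau\to4$, $|\ell_\tau|\to\infty$ and $t_\tau\to0$. Join $z$ and $w$ to $\R\setminus\{0\}$ by arcs that avoid $\gamma$. For large $\tau$ their images under $g_\tau-W_\tau$ avoid both the imaginary axis and the curve $\gamma^\tau=g_\tau(\gamma[\tau,\infty))-W_\tau$. The complement of the two image arcs is simply connected, so $\gamma^\tau$ is homotopic to the axis in $\HH\setminus\{z_\tau,w_\tau\}$. Since $(\gamma^\tau,z_\tau,w_\tau)$ varies continuously with $\tau$, the definition of $N$ gives $|\varphi_\tau-\pi N|<\pi/2$. Equivalently, $|x_\tau-\pi N|<\pi/2$, that is, $n_\tau=N$. So in all cases $J_\tau\to4^\nu c_1\mathbf 1\{N=k\}$.

It remains to pass to the limit in the local martingale of Proposition~\ref{mart}. If $\delta\le0$, it is bounded. If $\delta>0$, it is dominated by a multiple of $(\rho(z)\rho(w))^{-\delta}$. This is integrable by the Cauchy--Schwarz inequality and Beffara's estimate $\PP\{\operatorname{dist}(z,\gamma)\le\epsilon\}=O(\epsilon^{1-\kappa/8})$ \cite{Be}, because $2\delta\le1/4<1-\kappa/8$.
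\end{proof}

\subsection{The infinite product}
For $\mu\in\R$ define
\[
M_m(\mu)=\lim_{t\to\infty}e^{-\mu^2t/4\beta}\int_\R e^{\mu x}\psi_m(x,t)\,dx,\qquad \widehat M_m(\mu)=\frac{M_m(\mu)}{M_m(0)} .
\]
The logarithmic $t$-derivative of the expression under the limit is an average of $m(m+1)V/4\beta=O(e^{-t})$. So the limit exists and is positive, and the ratio of the expression to its limit tends to $1$ uniformly in $\mu$. Since $\psi_0$ is a heat kernel, $\widehat M_0=1$.

\begin{lemma}\label{shift}
For all $m\ge0$ we have $\widehat M_{m+2\beta}(\mu)=\Gamma_{i\mu}(1+m+\beta)\,\widehat M_m(\mu)$.
\end{lemma}

\begin{proof}
Put $\tm=m+2\beta$ and $p=m+\tm$. For $|x-y|\le\pi$ let $\xi=(x+y)/2$, $\eta=(x-y)/2$ and
\[
Q(x,y)=\theta_4(x)^{-m}\,\theta_4(y)^{-\tm}\,\big(\theta_3(\xi)\theta_2(\eta)\big)^p\ge0 .
\]
This is a real form of the kernel of \cite{LT,At}. We claim that, for some $\lambda(t)>0$,
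\begin{equation}\label{inter}
\psi_m(x,t)=\lambda(t)\int_{x-\pi}^{x+\pi}Q(x,y)\,\psi_{\tm}(y,t)\,dy .
\end{equation}

We first verify the kernel identity. For $v=x,y,\xi,\eta$, let $f_v$ and $e_v$ denote $\theta'/\theta$ and $\theta''/\theta$ for the theta function in $Q$ that has argument $v$. The Frobenius--Stickelberger identity says that
\begin{align*}
2f_x(f_\xi+f_\eta)&\equiv e_x+e_\xi+e_\eta+2f_\xi f_\eta,\\
2f_y(f_\xi-f_\eta)&\equiv e_y+e_\xi+e_\eta-2f_\xi f_\eta,
\end{align*}
where $\equiv$ means equality up to adding a function of $t$. Indeed, $(f_\xi+f_\eta-f_x)^2+f_\xi'+f_\eta'+f_x'$ is elliptic and free of poles in each of $\xi$ and $\eta$. This gives the first line, and the second follows on replacing $\eta$ by $-\eta$. Therefore
\begin{align*}
&\frac{Q_{xx}-Q_{yy}}Q+m(m+1)V(x)-\tm(\tm+1)V(y)\\
&\qquad=m^2e_x-\tm^2e_y-mp\,f_x(f_\xi+f_\eta)+\tm p\,f_y(f_\xi-f_\eta)+p^2f_\xi f_\eta\\
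&\qquad\equiv\beta\big(-me_x-\tm e_y+p(e_\xi+e_\eta)\big)=4\beta\,\frac{Q_t}Q .
\end{align*}
The kernel vanishes to order $p\ge2$ at $y=x\pm\pi$, so we can differentiate and integrate by parts without boundary terms. Hence the right side of \eqref{inter} solves \eqref{lame} for a suitable $\lambda(t)>0$.

Next we let $t\to0$. By Poisson summation, $\sqrt{t/\pi}$ times $\theta_2(v)$, $\theta_3(v)$ and $\theta_4(v)$ equal, respectively,
\[
\sum_n(-1)^ne^{-(v-\pi n)^2/t},\qquad \sum_ne^{-(v-\pi n)^2/t},\qquad \sum_ne^{-(v-\pi n-\pi/2)^2/t}.
\]
Note that $p/2=m+\beta=\tm-\beta$. Keeping the leading terms, and multiplying $Q$ by a suitable positive function of $t$, we get
\begin{equation}\label{Q1}
Q(x,y)\sim u_m(x)\,e^{\beta y^2/t}\sech^{\tm}\frac{\pi y}t\qquad\text{uniformly for }|x|\le\frac{3\pi}4,\ |y|\le\frac\pi8 .
\end{equation}
Whenever $|\xi|,|\eta|\le\pi/2$, the same series show that $Q$ is at most a constant times the right side of \eqref{Q1}; here $\theta_4$ is bounded below by its terms $n=0,-1$. In this region $|y|\le\pi$, so $\beta y^2-\tm\pi|y|\le-\beta\pi|y|$. Since $Q(x+\pi,y+\pi)=Q(x,y)$, we obtain for $t\le1$ the global bound
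\begin{equation}\label{Q2}
Q(x,y)\le\mathrm{const}\cdot\sum_nu_m(x-\pi n)\,e^{-\beta\pi|y-\pi n|/t}.
\end{equation}

Let $U_m=\sum_nu_m(\cdot-\pi n)$. As $U_{\tm}$ is bounded, \eqref{Q2} gives $\int QU_{\tm}\,dy=O(t)U_m(x)$. Now consider $\int Qu_{\tm}\,dy$. By \eqref{Q2}, the range $|y|>\pi/8$ contributes $o(t)U_m(x)$, because $u_{\tm}=o(1)$ there. If $|x|>3\pi/4$, then $u_m(x)=o(1)U_m(x)$, so \eqref{Q2} shows that the range $|y|\le\pi/8$ also contributes $o(t)U_m(x)$. In the remaining range \eqref{Q1} applies. Altogether
\[
\int Qu_{\tm}\,dy=c_2\,t\,\big(u_m+o(1)U_m\big),\qquad c_2=\int_\R\sech^{2\tm}(\pi y)\,dy .
\]
By \eqref{approx}, the right side of \eqref{inter} thus satisfies the hypothesis of the last part of Lemma~\ref{ground}. This proves \eqref{inter}.

Finally we let $t\to\infty$. Then $Q$ equals a function of $t$ times $(1+o(1))\cos^p\eta$, uniformly. Integrate \eqref{inter} against $e^{\mu x}$ and divide by the same identity for $\mu=0$. Cauchy's beta integral gives
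\[
\frac{\widehat M_m(\mu)}{\widehat M_{\tm}(\mu)}=\frac{\int_{-\pi}^\pi e^{\mu v}\cos^p(v/2)\,dv}{\int_{-\pi}^\pi\cos^p(v/2)\,dv}=\frac1{\Gamma_{i\mu}(1+p/2)} .\qedhere
\]
\end{proof}

The next lemma is a correlation inequality of the type proved by Fr\"ohlich and Park \cite{FP}. The method of duplicate variables is Ginibre's \cite{Gi}.

\begin{lemma}\label{mono}
For fixed $t>0$ and $\mu\in\R$, the ratio $\int e^{\mu x}\psi_m\,dx\big/\int\psi_m\,dx$ is non-increasing in $m$.
\end{lemma}

\begin{proof}
By monotone convergence we may replace $\psi_m$ by $P_{r,t}\psi_m^0(\cdot,r)$. Let $X$ be Brownian motion from $0$ with $\E X_t^2=t/2\beta$. By the Feynman--Kac formula and symmetry, the ratio is the mean of $\cosh\mu X_t$ under Wiener measure tilted by $e^{\Phi_m}$, where
\[
\Phi_m=m\log\sech\frac{\pi X_r}r+\frac{m(m+1)}{4\beta}\int_r^tV(X_v,v)\,dv .
\]
We use the classical formula
\[
\log\sech y=\int_0^\infty\frac{\cos\lambda y-1}{\lambda\sinh(\pi\lambda/2)}\,d\lambda ,
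\]
and by dominated convergence we may restrict this integral to $\lambda\ge\epsilon$. By the first formula in \eqref{V}, both $\Phi_m$ and $\partial_m\Phi_m$ then have the form $\mathrm{const}+\int\cos(\lambda X_v)\,\Omega(d\lambda,dv)$ with a finite positive measure $\Omega$. So it suffices to show that $\cosh\mu X_t$ and $\cos\lambda X_v$ have non-positive covariance under the tilted measure.

Write two independent copies of $X$ as $Z+Z'$ and $Z-Z'$, where $Z$ and $Z'$ are independent and identically distributed. The covariance is a positive multiple of
\[
-\E\Big[f(Z)f(Z')\exp\Big(2\int\cos(\lambda'Z_{v'})\cos(\lambda'Z'_{v'})\,\Omega(d\lambda',dv')\Big)\Big],
\]
where $f(Z)=\sinh(\mu Z_t)\sin(\lambda Z_v)$ and $\Omega$ is the measure belonging to $\Phi_m$. When the exponential is expanded, each term of the expectation becomes the integral of a square.
\end{proof}

\begin{proposition}\label{coef}
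For all $\mu\in\R$ we have $\widehat M_{\beta-1}(\mu)=C(i\mu)$.
\end{proposition}

\begin{proof}
Since $0\le\beta-1\le2\beta$, the last two lemmas give
\[
1\ge\frac{\widehat M_{\beta-1+2\beta n}}{\widehat M_{2\beta n}}\ge\frac{\widehat M_{2\beta(n+1)}}{\widehat M_{2\beta n}}=\Gamma_{i\mu}(1+\beta+2\beta n)\longrightarrow1\qquad(n\to\infty).
\]
By Lemma~\ref{shift} and $\widehat M_0=1$, the first fraction is $\widehat M_{\beta-1}(\mu)$ divided by the product of the first $n$ factors of \eqref{C} at $s=i\mu$.
\end{proof}

\subsection{Fourier inversion}
From now on $m=\beta-1$, $\psi=\psi_m$ and $M=M_m$. Let $H_s^*$ be the series obtained by replacing the factor $n(n+s)-\beta j$ in \eqref{rec} by $n(n-s)+\beta j$, and set
\[
F_s=e^{isx-s^2t/4\beta}H_s,\qquad F_s^*=e^{-isx+s^2t/4\beta}H_s^* .
\]
By \eqref{V}, the recursions say precisely that $\partial_tF_s=L_mF_s$ and $\partial_tF_s^*=-L_mF_s^*$ as formal series. The next lemma shows that the series converge for $|q|<1$ and are holomorphic in $s$.

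\begin{lemma}\label{series}
For $0<\varrho<1$ and $\epsilon>0$, the numbers $b_j=\varrho^j\sum_n|h_{j,n}|$ are bounded uniformly in $j$ and in $\Im s\ge\epsilon$. The same holds for $H_s^*$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $\Delta_j=\min_n|n(n+s)-\beta j|$, so that $\Delta_j\ge\min(\beta,\epsilon)$. By \eqref{rec},
\[
b_j\le\frac v{\Delta_j}\max_{i<j}b_i,\qquad v=2\beta(\beta-1)\sum_{l,r}l\varrho^{lr}<\infty .
\]
If $|n(n+s)-\beta j|<v$, then $|n|<v/\epsilon$, and each such $n$ confines $j$ to an interval of length $2v/\beta$. So the number of $j$ with $\Delta_j<v$ is bounded independently of $s$. The running maximum of $b_j$ can increase only at these $j$, and only by a bounded factor. The proof for $H_s^*$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For $\Im s>0$ put $\hat\psi(s)=\int_\R\psi F_s^*\,dx$. This is holomorphic in $s$. It does not depend on $t$, because $F_s^*$ solves the adjoint equation and $\psi$ decays rapidly. Letting $t\to\infty$ gives $\hat\psi(i\mu)=M(\mu)$. By Proposition~\ref{coef} and analytic continuation,
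\begin{equation}\label{hat}
\hat\psi(s)=M(0)\,C(s).
\end{equation}
Evaluating $\hat\psi$ at an arbitrarily small time $r$ and using Lemma~\ref{series}, we get $C(s)=O(|e^{s^2r/4\beta}|)$ on $\R+i$. Hence \eqref{I} converges absolutely.

We next show that the functions $F_s$ are complete. Fix $s\in\R+i$. For $n,n'\in\Z$ the integral $\int_0^\pi F_{s+2n}F^*_{s+2n'}\,dx$ does not depend on $t$. It equals $q^{(n-n')(s+n+n')/\beta}$ times a holomorphic function of $q$ in the unit disc. If $n\ne n'$ the exponent is not real, so the integral must vanish. If $n=n'$ it equals $\pi$, its value at $q=0$. Thus the operators between $\ell^2(\Z)$ and $L^2[0,\pi]$ given by
\[
E(q)c=\sum_nc_n\,e^{2inx}H_{s+2n},\qquad (E'(q)f)_n=\frac1\pi\int_0^\pi f\,e^{-2inx}H^*_{s+2n}\,dx
\]
satisfy $E'E=1$. By Lemma~\ref{series}, their matrix entries in the Fourier basis are $O((|q|/\varrho)^{|n-n'|})$ for $|q|<\varrho<1$. So they are bounded and holomorphic in $|q|<1$. Since $E(0)$ is invertible, $EE'=1$ for small $q$, and hence for all $|q|<1$.

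Apply $EE'=1$ to the periodic function $\sum_k\psi(x+\pi k,t)e^{-is(x+\pi k)}$. The result is
\[
\sum_ke^{-i\pi ks}\,\psi(x+\pi k,t)=\frac1\pi\sum_n\hat\psi(s+2n)\,F_{s+2n}(x,t),
\]
and both series converge uniformly for $s\in[0,2]+i$ and bounded $x$. Averaging over this segment and using \eqref{hat}, we obtain
\begin{equation}\label{inv}
\psi=\frac{M(0)}{2\pi}\,I_\beta .
\end{equation}
Since $\sinh D=2\sqrt\sigma/(1-\sigma)$, the theorem follows from Proposition~\ref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\kappa=8/3$ we have $\beta=3/2$, $\nu=1$ and $\delta=0$. So Theorem~\ref{general} gives \eqref{mainformula} with $c_{8/3}$ in place of $c_0/2$. By \eqref{BJV} and the one-point formula,
\[
\sum_k\PP\{N=k\}=\tfrac12S\big(\cosh\ell-G(\sigma)\big)=S\big(c_0\sigma^{1/3}+O(\sigma)\big),\qquad\sigma\to0 .
\]
On the other hand, as $t\to\infty$ we have $\theta_4\to1$, and by \eqref{inv} the mean of $\sum_kI_{3/2}(x-\pi k,t)$ over $x\in[0,\pi]$ tends to $2$. Hence $c_{8/3}=c_0/2$. Finally, \eqref{C83} follows from \eqref{C} and $\Gamma_s(u)=\prod_{n\ge0}(1-s^2/(u+n)^2)^{-1}$.
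\end{proof}

\section{Application to Winding and Bubbles}

In this section $\kappa=8/3$ and $\psi=\psi_{1/2}$. By Theorem~\ref{main} and \eqref{inv}, $\PP\{N=k\}$ is proportional, as a function of $k$, to $\psi(x-\pi k,t)$. In particular, given that the path separates the points, the law of $N$ depends only on $\sigma$ and $\varphi$, and not on the third conformal invariant $a+b$.

\subsection{Winding}

\begin{corollary}\label{wind}
\begin{enumerate}
\item[(a)] For fixed $z$ and $w$, as $|k|\to\infty$,
\[
\log\PP\{N=k\}=-\frac{3\pi^2k^2}{2t}+O(|k|).
\]
\item[(b)] As $\sigma\to0$, uniformly in the positions of the points and locally uniformly in $\mu\in\R$,
\[
\E\big[e^{\mu(\pi N-\varphi)}\,\big|\,\gamma\text{ separates }z\text{ from }w\big]\sim\Big(\frac{16}\sigma\Big)^{\mu^2/6}C(i\mu),
\]
with $C$ as in \eqref{C83}. In particular, the conditional law of $(\pi N-\varphi)/\sqrt{\frac13\log(1/\sigma)}$ tends to the standard normal law.
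\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathcal G$ be the centered Gaussian density of variance $t/6$. By the Feynman--Kac formula, the ratio of $\psi(\cdot,t)$ to $\mathcal G*\psi(\cdot,t/2)$ is bounded for fixed $t$, and is $1+O(e^{-t/2})$ as $t\to\infty$.

(a) The lower bound follows from $\psi\ge\psi^0_{1/2}$. For the upper bound, Lemma~\ref{mono} and comparison with $m=0$ give $\int e^{\mu y}\psi(y,t/2)\,dy=O(e^{\mu^2t/12})$, uniformly in $\mu$. Also $\mathcal G(y)=O(e^{-\mu y+\mu^2t/12})$. Hence $\psi(x,t)=O(e^{-\mu x+\mu^2t/6})$, and we take $\mu=3x/t$.

(b) By Poisson summation, $\sum_ke^{\mu(\pi k-x)}\mathcal G(x-\pi k-y)\sim\pi^{-1}e^{-\mu y+\mu^2t/12}$ as $t\to\infty$, uniformly in $x$, $y$ and $\mu$. Since $\psi$ is even, it follows that
\[
\sum_ke^{\mu(\pi k-x)}\psi(x-\pi k,t)\sim\pi^{-1}e^{\mu^2t/6}M(\mu).
\]
Divide by the case $\mu=0$ and apply Proposition~\ref{coef}. It remains to note that $e^t\sim16/\sigma$ and $x-\varphi\to0$. The normal limit follows on taking $\mu$ of order $t^{-1/2}$.
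\end{proof}

\begin{remark}
For points merging at a fixed interior point, the variance in (b) is asymptotic to $\frac\kappa4\log(1/|z-w|)$. This is the known winding variance of SLE near a typical point of the curve \cite{WiWi,Aru}. The factor $C(i\mu)$ is the exact correction to Gaussian behavior.
\end{remark}

\subsection{Bubbles}
As in \cite{BJV}, the $\epsilon$-bubble is the bounded region cut off by SLE$_{8/3}$ from $0$ to $\epsilon$. Conditioning it to contain $z$ and letting $\epsilon\to0$ gives the bubble with bulk point $z$. We define the twist $N$ of the $\epsilon$-bubble by applying the map $f_\epsilon(\zeta)=\zeta/(\epsilon-\zeta)$. The $\epsilon$-bubble contains $z$ but not $w$ exactly when it separates them and $N$ is even. Since $f_\epsilon(\zeta)=-1-\epsilon/\zeta+O(\epsilon^2)$, we can choose the angle of the image pair so that it converges to a fixed value of $\varphi=\arg(i/z-i/w)$. Let $(x,t)$ correspond to this $\varphi$ and to $\sigma$.

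\begin{corollary}
For every even $k$,
\[
\lim_{\epsilon\to0}\PP\{N=k\mid\text{the $\epsilon$-bubble contains }z\}
=2c_0\,\frac{\Im(1/w)}{\Im(1/z)}\,\frac{\sigma^{1/3}}{(1-\sigma)^{2/3}}\,\frac{I_{3/2}(x-\pi k,t)}{\theta_4(x)^{3/2}} .
\]
\end{corollary}

\begin{proof}
The map $f_\epsilon$ preserves $\sigma$, and $\sin\arg f_\epsilon(\zeta)\sim-\epsilon\Im(1/\zeta)$. By the one-point formula, the conditioning event has probability asymptotic to $\epsilon^2(\Im(1/z))^2/4$. Now apply Theorem~\ref{main} to $f_\epsilon(z)$ and $f_\epsilon(w)$.
\end{proof}

\end{document}
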